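\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PF}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dl}{\,\mathrm{d}\lambda}
\newcommand{\V}{\mathfrak{V}_{\beta,\alpha}}

\title[Convergence to equilibrium of unbounded observables]{A short proof of convergence to equilibrium of unbounded observables under the tent--Farey family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a family of interval maps joining the tent map to the Farey map, Kautzsch, Kesseb\"ohmer and Samuel described the Perron--Frobenius iterates of an observable with a singularity of order $\alpha\in(0,1)$ at a point $\beta$. We give a short, self-contained proof of their results which uses neither spectral theory nor operator renewal theory. For the Farey map it also removes their Diophantine hypothesis on $\beta$.
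\end{abstract}

\maketitle

\section{Introduction}

Under the Perron--Frobenius operator of a mixing expanding interval map, a density of bounded variation converges uniformly to the invariant density \cite{HK,R}. If the map has an indifferent fixed point, the invariant measure may be infinite, and the iterates must then be rescaled before a non-zero limit appears \cite{A,T}.

Both kinds of behaviour occur in the family of \cite{DIK,GI}, which is given, for $r\in[0,1]$, by
\[
T_r(x)=T_r(1-x)=\frac{(2-r)x}{1-rx},\qquad 0\le x\le 1/2 .
\]
Here $T_0$ is the tent map, $T_r$ is uniformly expanding for $r<1$, and $T_1$ is the Farey map. Write $\PF_r$ for the Perron--Frobenius operator and $h_r$ for the invariant density. For a regular observable $v$ one has $\PF_r^nv\to h_r\int v\dl$ if $r<1$, and $\ln(n)\PF_1^nv\to h_1\int v\dl$ away from zero. Results of the latter type were obtained for increasing branches by Thaler \cite{T}, for the Farey map by Kesseb\"ohmer and Slassi \cite{KSl}, and in great generality by Melbourne and Terhesiu \cite{MT}; see also \cite{H,KKSS,KSt}.

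Kautzsch, Kesseb\"ohmer and Samuel \cite{KKS} allowed $v$ a singularity of order $\alpha$ at $\beta$. They showed that convergence persists locally uniformly off the $\omega$-limit set of $\beta$, and pointwise off a set of Hausdorff dimension zero. For $r<1$ their proof starts from the spectral gap on functions of bounded variation. For $r=1$ it starts from the operator renewal theorem of \cite{MT}, whose hypotheses require proofs of quasi-compactness and aperiodicity. It then treats rational and irrational $\beta$ separately, the latter by continued fraction estimates under a Diophantine condition. We know of no other proof.

In this article all three main theorems of \cite{KKS} are deduced, without the Diophantine condition, from one estimate valid for every $r$ (Proposition~\ref{prop:tail}). The value $\PF_r^nv(x)$ is a weighted sum over the $2^n$ preimages of $x$. We show that, after deleting at most two preimages next to $\beta$, the rescaled sum converges to equilibrium, regardless of the orbit of $\beta$. The deleted terms are computed up to a constant factor. The proof has three steps.
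\begin{enumerate}
\item A cone of concave functions and one telescoping sum settle the case of bounded observables.
\item A symmetric kernel gives bounded distortion. It also shows that the rescaled weight of the preimages in an interval of length $s\ge 1/n$ is $O(s)$.
\item Below the scale $1/n$ the unscaled weight is still $O(s)$, apart from the deleted terms. Rescaling now costs at most a factor $\ln(e/s)$, which is harmless because $\alpha<1$.
\end{enumerate}

Several ingredients are borrowed. For $r=1$ the cone is that of \cite[Lemma~3.2]{KSl}; similar cones appear in \cite{BGL,T}. Inequality \eqref{eq:squeeze} is from \cite{KSt}. Writing a smooth function as a difference of two elements of the cone, and passing from $[1/2,1]$ to $[1/k,1]$ by solving the recursion, can both be found in \cite{H}, and the latter also in \cite{KKS}. The telescoping sum is the last-exit decomposition of renewal theory, cf.\ \cite[Section~3.8]{A}. Used directly, it replaces the infinite ergodic theory of \cite{KSl} and the Tauberian theorem of \cite{H}. For $r=1$ the kernel is the density of Ito's natural extension \cite{I}, and such dual kernels are classical \cite{S}. The ideas of isolating the branches next to $\beta$ and of covering the exceptional set by shrinking balls are due to \cite{KKS}. Everything taken from these sources is proved below. Our argument relies on the symmetry and the M\"obius form of the branches, and we make no claim about general Markov maps.

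\subsection{Outline}
Section~\ref{sec:def} contains the definitions and Section~\ref{sec:main} the results. The three steps above are the three parts of Section~\ref{sec:prelim}. The theorems are deduced in Section~\ref{sec:proofs}.

\subsection{Notation}
Lebesgue measure on $[0,1]$ is denoted by $\lambda$, and $B(y,s)$ is the set of points of $[0,1]$ at distance less than $s$ from $y$. The letter $C$ stands for positive constants which may depend on $r,\alpha,\beta$, the observable and the parameter $\delta$ introduced below, but not on $n$ or $x$. For $a,b\in[0,+\infty]$ we write $a\asymp b$ if $C^{-1}b\le a\le Cb$.

\section{Central definitions}\label{sec:def}

Put $\rho_r(x)=1-r+rx$. The inverse branches of $T_r$ are
\[
f_{r,0}(x)=\frac{x}{1+\rho_r(x)},\qquad f_{r,1}=1-f_{r,0},\qquad\text{with}\quad |f_{r,0}'|=|f_{r,1}'|=\frac{2-r}{(1+\rho_r)^2}.
\]
The \emph{Perron--Frobenius operator} is defined at every point by
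\[
\PF_r\varphi=|f_{r,0}'|\cdot\varphi\circ f_{r,0}+|f_{r,1}'|\cdot\varphi\circ f_{r,1}.
\]
It is positive and preserves integrals. We set $h_1(x)=1/x$ and, for $r<1$, let $h_r$ be the multiple of $1/\rho_r$ with integral one.

For $\alpha\in(0,1)$ and $\beta\in[0,1]$, let $\V$ consist of the functions $v\colon[0,1]\to\mathbb{R}\cup\{+\infty\}$ such that
\begin{enumerate}
\item $v$ is bounded and Riemann integrable on each compact interval not containing $\beta$, and
\item $v(y)\asymp|y-\beta|^{-\alpha}$ on a neighbourhood $U$ of $\beta$ in $[0,1]$; in particular $v(\beta)=+\infty$.
\end{enumerate}
This class contains the class $\mathfrak{U}_{\beta,\alpha}$ of \cite{KKS}, where bounded variation is required in (1).

The \emph{$\omega$-limit set} $\Omega_r(\beta)$ is the set of subsequential limits of $(T_r^n\beta)_{n}$. The point $\beta$ is \emph{pre-periodic} if its orbit is finite. In that case $\Omega_r(\beta)$ is a cycle, whose cardinality is the \emph{period length} of $\beta$.

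Continued fractions enter only in Theorem~\ref{thm:three}. We write $\beta=[0;a_1,a_2,\dots]$, let $q_j$ be the denominator of $[0;a_1,\dots,a_j]$, and abbreviate a block of $L$ ones by $1^L$. The Farey map lowers the first entry by one, or deletes it if it equals one.

\section{Main results}\label{sec:main}

Throughout, $\alpha\in(0,1)$, $\beta\in[0,1]$ and $v\in\V$.

\subsection{The case $r\in[0,1)$}

\begin{theorem}\label{thm:one}
Let $r\in[0,1)$. Then
\[
\lim_{n\to\infty}\PF_r^nv=h_r\int v\dl
\]
uniformly on compact subsets of $[0,1]\setminus\Omega_r(\beta)$, and pointwise outside a set of Hausdorff dimension zero. Suppose that $\beta$ is pre-periodic and $x\in\Omega_r(\beta)$. If the period length is one, then $\PF_r^nv(x)\to+\infty$. Otherwise
\[
\liminf_{n\to\infty}\PF_r^nv(x)=h_r(x)\int v\dl\qquad\text{and}\qquad\limsup_{n\to\infty}\PF_r^nv(x)=+\infty .
\]
\end{theorem}

\subsection{The case $r=1$}

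\begin{theorem}\label{thm:two}
We have
\begin{equation}\label{eq:conv}
\lim_{n\to\infty}\ln(n)\,\PF_1^nv=h_1\int v\dl
\end{equation}
uniformly on compact subsets of $(0,1]\setminus\Omega_1(\beta)$, and pointwise outside a set of Hausdorff dimension zero. Suppose that $\beta$ is pre-periodic and $x\in\Omega_1(\beta)$. If the period length is one, then $\ln(n)\PF_1^nv(x)\to+\infty$. Otherwise
\begin{equation}\label{eq:osc}
\liminf_{n\to\infty}\ln(n)\,\PF_1^nv(x)=h_1(x)\int v\dl\qquad\text{and}\qquad\limsup_{n\to\infty}\ln(n)\,\PF_1^nv(x)=+\infty .
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem~3.2]{KKS} the compact sets lie in $(0,1)$, and $\beta\neq0$ is either rational or of \emph{intermediate $\alpha$-type}. The latter means that $\sum t^{-2(1-\alpha)+\epsilon}<\infty$ for some $\epsilon>0$, where $t$ runs through the denominators of the intermediate approximants of $\beta$. For $\alpha\ge1/2$ this excludes all $\beta$ whose entries grow sufficiently fast.
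\end{remark}

The same estimate yields the description of $\Omega_1(\beta)$ as a set of convergence or divergence given in \cite[Theorem~3.3]{KKS}, where $v(y)=|y-\beta|^{-\alpha}$.

\begin{theorem}\label{thm:three}
\mbox{}
\begin{enumerate}
\item[(a)] Let $\beta=[0;1^{L_1},2,1^{L_2},2,\dots]$ and $x\in\Omega_1(\beta)$. If $L_l=2l$, or if $L_l=2^l$ and $\alpha<1/2$, then \eqref{eq:conv} holds at $x$. If $L_l=2^l$ and $\alpha>1/2$, then \eqref{eq:osc} holds.
\item[(b)] Let $\beta=[0;a_1,a_2,\dots]$ with $a_j\to\infty$, let $k\in\mathbb{N}$, and put $n_{k,j}=a_1+\dots+a_j-k$. Then $\liminf_n\ln(n)\PF_1^nv(1/k)=h_1(1/k)\int v\dl$. The limit superior has the same value if and only if
\[
\lim_{j\to\infty}\frac{a_{j+1}^{\alpha}\,\ln(n_{k,j})}{q_j^{2(1-\alpha)}}=0 .
\]
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

From now on $r\in[0,1]$ is fixed and dropped from the notation. Let $w_n=1$ if $r<1$ and $w_n=\ln(n)$ if $r=1$. For $\delta\in(0,1/2)$ put
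\[
X_\delta=\{x\in[0,1]:\rho(x)\ge2\delta\}.
\]
Thus $X_\delta=[2\delta,1]$ if $r=1$, while $X_\delta=[0,1]$ if $r<1$ and $\delta$ is small.

For a word $\omega\in\{0,1\}^n$ let $f_\omega=f_{\omega_1}\circ\dots\circ f_{\omega_n}$, so that $\PF^n\varphi=\sum_\omega|f_\omega'|\cdot\varphi\circ f_\omega$. The \emph{cylinders} $[\omega]=f_\omega([0,1])$ of order $n$ tile $[0,1]$. Since $|f_i'|$ is non-increasing, each branch maps an interval of length $s$ to one of length at most $f_0(s)\le s/(1+s)$. Hence
\begin{equation}\label{eq:length}
\lambda([\omega])\le 1/(n+1).
\end{equation}

\subsection{Convergence to equilibrium of bounded observables}

Put $p=1/(1+\rho)$. One checks that $\rho\circ f_0=(2-r)(1-p)$ and $\rho\circ f_1=(2-r)p$. It follows that
\[
\rho\cdot\PF\varphi=\widehat T(\rho\varphi),\qquad\text{where}\quad\widehat Tg=p\cdot g\circ f_0+(1-p)\cdot g\circ f_1 .
\]
Let $\mathcal{D}$ be the set of $g\in C^2([0,1])$ with $g\ge0$, $g'\ge0$ and $g''\le0$.

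\begin{lemma}\label{lem:cone}
We have $\widehat T(\mathcal{D})\subseteq\mathcal{D}$.
\end{lemma}

\begin{proof}
For $y\in[0,1/2]$ let $c(y)=(1-ry)/(2-r)$, so that $1/2\le c\le1$, $c'\le0$ and $p=c\circ f_0$. Then $\widehat Tg=H\circ f_0$ with $H(y)=c(y)g(y)+(1-c(y))g(1-y)$. For $g\in\mathcal{D}$, since $y\le1-y$,
\begin{align*}
H'(y)&=c'\cdot\big(g(y)-g(1-y)\big)+c\,g'(y)-(1-c)\,g'(1-y)\ge0,\\
H''(y)&=2c'\cdot\big(g'(y)+g'(1-y)\big)+c\,g''(y)+(1-c)\,g''(1-y)\le0 .
\end{align*}
As $f_0$ is increasing and concave, $H\circ f_0\in\mathcal{D}$.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $\varphi\colon[0,1]\to\mathbb{R}$ is bounded and Riemann integrable, then $w_n\PF^n\varphi\to h\int\varphi\dl$ uniformly on each $X_\delta$.
\end{proposition}

\begin{proof}
We can enclose $\varphi$ between two polynomials whose integrals are arbitrarily close, so by positivity we may assume that $\varphi$ is a polynomial. The function $\psi(x)=(1-r+3x-x^2)/\rho(x)$ is continuous on $[0,1]$, with $\psi\ge1$, $(\rho\psi)'\ge1$ and $(\rho\psi)''=-2$. Write $\varphi=(\varphi+M\psi)-M\psi$ with $M$ large. By linearity, it then suffices to treat continuous $\varphi$ with $\rho\varphi\in\mathcal{D}$.

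Let $A=\int\varphi\dl$, $g_n=\rho\,\PF^n\varphi$ and $u_n=g_n(1)$. By Lemma~\ref{lem:cone}, $g_n$ is non-negative and non-decreasing. Since $f_0(1)=f_1(1)=1/2$, we have $u_{n+1}=g_n(1/2)$, and so
\begin{equation}\label{eq:squeeze}
u_{n+1}\le g_n\le u_n\qquad\text{on }[1/2,1].
\end{equation}
In particular, $u_n$ decreases to a limit $u$.

\emph{The case $r<1$.} Here $g_{n+1}(0)=p(0)g_n(0)+(1-p(0))u_n$ with $p(0)<1$, so $g_n(0)\to u$. By monotonicity $g_n\to u$ uniformly, that is, $\PF^n\varphi\to u/\rho$. Integrating gives $u/\rho=Ah$.

\emph{The case $r=1$.} Let $\nu_n$ be the measure with density $\PF^n\varphi(x)=g_n(x)/x$, so that $\nu_{n+1}=\nu_n\circ T^{-1}$. Applying $T^{-1}[0,\frac1k]=[0,\frac1{k+1}]\cup[\frac k{k+1},1]$ for $k=1,\dots,n$ in turn gives
\[
A=\nu_n[0,1]=\nu_0\Big[0,\frac1{n+1}\Big]+\sum_{k=1}^n\nu_{n-k}\Big[\frac k{k+1},1\Big].
\]
By \eqref{eq:squeeze}, the $k$-th summand lies between $u_{n-k+1}\ln(1+1/k)$ and $u_{n-k}\ln(1+1/k)$. The lower bounds give $u_n\ln(n+1)\le A$, and hence $u_n\to0$. The upper bounds, with $2n$ in place of $n$ and the sum split at $k=n$, give
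\[
A\le\nu_0\Big[0,\frac1{2n+1}\Big]+u_n\ln(n+1)+\frac1n\sum_{j<n}u_j=u_n\ln(n+1)+o(1).
\]
Thus $\ln(n)u_n\to A$, and by \eqref{eq:squeeze}, $\ln(n)g_n\to A$ uniformly on $[1/2,1]$. From
\[
g_{n+1}\Big(\frac1k\Big)=\frac k{k+1}\,g_n\Big(\frac1{k+1}\Big)+\frac1{k+1}\,g_n\Big(\frac k{k+1}\Big)
\]
we obtain, by induction on $k$, that $\ln(n)g_n(1/k)\to A$ for every $k$. By monotonicity the convergence is uniform on each $[1/k,1]$.
\end{proof}

\subsection{Duality and bounded distortion}

\begin{lemma}\label{lem:dual}
\mbox{}
\begin{enumerate}
\item[(a)] If $\omega$ is a word and $\rho(x)>0$, then $|f_\omega'(1)|\le|f_\omega'(x)|\le\rho(x)^{-2}|f_\omega'(1)|$.
\item[(b)] For all intervals $J\subseteq[0,1]$, $n\ge2$ and $x\in X_\delta$, we have $w_n\PF^n\one_J(x)\le C(\lambda(J)+1/n)$, with $C$ independent of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\in[0,1]$ with $y>0$, consider the symmetric kernel
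\[
K(x,y)=\big(1-r(1-x)(1-y)\big)^{-2}.
\]
It satisfies $K(x,1)=K(1,y)=1$ and $1\le K(x,y)\le\rho(x)^{-2}$, and $\int_0^1K(x,y)\,\mathrm{d}x=1/\rho(y)$. Substitution gives $|f_i'(x)|\,K(f_i(x),y)=(2-r)/Q_i(x,y)^2$, where
\[
Q_0(x,y)=\rho(x)\rho(y)+1-r(1-x)(1-y),\qquad Q_1(x,y)=2-r+rxy .
\]
Both are symmetric in $x$ and $y$, so a branch can be moved from one argument of $K$ to the other. Doing so letter by letter, and writing $\omega^*$ for the reversal of $\omega$, we get
\begin{equation}\label{eq:dual}
|f_\omega'(x)|\,K(f_\omega(x),y)=|f_{\omega^*}'(y)|\,K(x,f_{\omega^*}(y)).
\end{equation}
Taking $y=1$ shows that $|f_\omega'|$ is a multiple of $K(\cdot,z)$, where $z=f_{\omega^*}(1)>0$. This proves (a). Integration identifies the multiple:
\[
|f_\omega'|=\lambda([\omega])\,\rho(z)\,K(\cdot,z).
\]

Summing \eqref{eq:dual} over all words of length $k$ gives
\[
\PF^k[K(\cdot,z)](x)=\PF^k[K(x,\cdot)](z)\le\rho(x)^{-2}\,\PF^k\one(z).
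\]
Since $\rho\in\mathcal{D}$, the function $\rho\,\PF^k\one=\widehat T^k\rho$ is largest at $1$. Therefore
\begin{equation}\label{eq:cyl}
\PF^k|f_\omega'|(x)\le\rho(x)^{-2}\,\lambda([\omega])\,\PF^k\one(1).
\end{equation}
Now let $m=\lfloor n/2\rfloor$ and $k=n-m$. We have $\PF^m\one_J\le\sum|f_\omega'|$, where the sum is over the cylinders of order $m$ which meet $J$. By \eqref{eq:length}, their total length is at most $\lambda(J)+4/n$. Apply \eqref{eq:cyl} to each of them. Since $k\ge n/2$, Proposition~\ref{prop:bounded} shows that $w_n\PF^k\one(1)$ is bounded, and (b) follows.
\end{proof}

\subsection{The contribution of the singularity}

Because $T(y)=T(1-y)$, the function $|T'|$ is continuous at $1/2$. Hence $|(T^n)'|=\prod_{k<n}|T'|\circ T^k$ is continuous and positive on $[0,1]$. Put $D_n=|(T^n)'(\beta)|$ and, for a given $\delta\in(0,1/2)$,
\[
E_n(x)=\begin{cases}w_n\,D_n^{\alpha-1}\,|x-T^n\beta|^{-\alpha}&\text{if }|x-T^n\beta|<\delta,\\0&\text{otherwise.}\end{cases}
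\]

\begin{proposition}\label{prop:tail}
On $X_\delta$ we can write $w_n\PF^nv=R_n+S_n$, where $R_n\to h\int v\dl$ uniformly and $S_n\asymp E_n$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
Fix $n\ge2$ and $x\in X_\delta$. We first unfold the graph of $T^n$. The map $y\mapsto\int_0^y|(T^n)'|\dl$ is an increasing $C^1$ diffeomorphism from $[0,1]$ onto $[0,2^n]$ which takes the cylinders of order $n$ to the intervals $[j,j+1]$. Let $F$ be its inverse, and let $\pi(t)=\operatorname{dist}(t,2\mathbb{Z})$. Then $T^n\circ F=\pi$, and on each $[j,j+1]$ we have $F=f_\omega\circ\pi$ for the corresponding word $\omega$. If $t_j$ denotes the point of $[j,j+1]$ with $\pi(t_j)=x$, then
\begin{equation}\label{eq:sum}
w_n\PF^nv(x)=w_n\sum_{j=0}^{2^n-1}F'(t_j)\,v(F(t_j)).
\end{equation}
If $t\in[0,2^n]$ and $|t-t_j|\le\delta$, then the segment from $t_j$ to $t$ contains at most one integer, and $\rho\circ\pi\ge\delta$ on it. Lemma~\ref{lem:dual}(a), applied at most twice, gives
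\begin{equation}\label{eq:dist}
\delta^4\le F'(t)/F'(t_j)\le\delta^{-4}.
\end{equation}
Let $b=F^{-1}(\beta)$. Call the index $j$ \emph{near} if $|t_j-b|<\delta$ and \emph{far} otherwise. Let $S_n(x)$ and $R_n(x)$ be the contributions to \eqref{eq:sum} of the near and the far indices respectively.

\emph{Near indices.} There are at most two. For each of them $|F(t_j)-\beta|\le2/(n+1)$ by \eqref{eq:length}, so $F(t_j)\in U$ for large $n$. By \eqref{eq:dist}, we have $F'(t_j)\asymp F'(b)=1/D_n$ and $|F(t_j)-\beta|\asymp|t_j-b|/D_n$. Thus
\[
F'(t_j)\,v(F(t_j))\asymp D_n^{\alpha-1}\,|t_j-b|^{-\alpha}.
\]
For every $j$ we have $|t_j-b|\ge|\pi(t_j)-\pi(b)|=|x-T^n\beta|$, with equality if $b\in[j,j+1]$. Hence $S_n(x)\asymp E_n(x)$.

\emph{Far indices.} For $s\in(0,1]$ let $N(s)$ be the sum of $F'(t_j)$ over the far $j$ with $F(t_j)\in B(\beta,s)$. For such a $j$, let $I_j$ be the interval of length $\delta$ which starts at $t_j$ and points towards $b$. It lies between $t_j$ and $b$, so $F(I_j)\subseteq B(\beta,s)$. By \eqref{eq:dist}, $\lambda(F(I_j))\ge\delta^5F'(t_j)$. No point lies in more than two of the $I_j$, and so
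\[
N(s)\le4\delta^{-5}s .
\]
If $s<1/n$, we combine this with $w_n\le\ln(e/s)$. If $s\ge1/n$, we use instead that $w_nN(s)\le w_n\PF^n\one_{B(\beta,s)}(x)\le Cs$, by Lemma~\ref{lem:dual}(b). In both cases, with $C$ independent of $s$,
\begin{equation}\label{eq:far}
w_nN(s)\le Cs\ln(e/s).
\end{equation}

Let $k$ be so large that $B(\beta,2^{-k})\subseteq U$, and let $v_k$ be equal to $0$ on this ball and to $v$ elsewhere. For $n>2^{k+1}$ the ball contains $F(t_j)$ for every near $j$. Therefore $R_n(x)-w_n\PF^nv_k(x)$ is the contribution of the far $j$ with $F(t_j)$ in the ball. None of these points equals $\beta$. Grouping them according to $2^{-i-1}\le|F(t_j)-\beta|<2^{-i}$ and using \eqref{eq:far}, we obtain
\[
0\le R_n(x)-w_n\PF^nv_k(x)\le C\sum_{i\ge k}2^{\alpha i}\,w_nN(2^{-i})\le C\sum_{i\ge k}(i+1)\,2^{-(1-\alpha)i},
\]
with $C$ independent of $k$. By Proposition~\ref{prop:bounded}, $w_n\PF^nv_k\to h\int v_k\dl$ uniformly on $X_\delta$ as $n\to\infty$. As $k\to\infty$, the last series tends to zero and $\int v_k\dl\to\int v\dl$. Hence $R_n\to h\int v\dl$ uniformly on $X_\delta$.
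\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:one} and~\ref{thm:two}}

\begin{proof}
\emph{Uniform convergence.} Let $Z$ be a compact subset of $\{\rho>0\}\setminus\Omega(\beta)$. Choose $\delta<\operatorname{dist}(Z,\Omega(\beta))$ with $Z\subseteq X_\delta$. Then $E_n=0$ on $Z$ for all large $n$, and Proposition~\ref{prop:tail} applies.

\emph{Pointwise convergence.} The sets $X_{1/k}$, $k\ge3$, cover $[0,1]$ except for at most one point. It therefore suffices to show that, for fixed $\delta$, we have $E_n\to0$ on $X_\delta$ outside a set of dimension zero.

Let $n_1<n_2<\cdots$ be the times $n\ge1$ with $\rho(T^n\beta)\ge\delta$. At all other times $E_n=0$ on $X_\delta$, so we may assume that there are infinitely many $n_j$. Since
\[
|T'|=\frac{(1+\rho\circ T)^2}{2-r}\ge1+\rho\circ T,
\]
we have $D_{n_j}\ge(1+\delta)^j$. Moreover, if $\beta\in[\omega]$ with $\omega$ of length $n_j$, then Lemma~\ref{lem:dual}(a) and \eqref{eq:length} give
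\[
1/D_{n_j}=|f_\omega'(T^{n_j}\beta)|\le\delta^{-2}\lambda([\omega])\le\delta^{-2}/n_j .
\]
The geometric mean of these two lower bounds for $D_{n_j}$ yields
\[
w_{n_j}D_{n_j}^{\alpha-1}\le C\theta^j,\qquad\text{where}\quad\theta=(1+\delta)^{-(1-\alpha)/2}<1 .
\]
So $E_{n_j}(x)\le C\theta^{(1-\alpha)j}$ unless $x\in B(T^{n_j}\beta,\theta^j)$. The points which lie in infinitely many of these balls form a set of Hausdorff dimension zero, because $\sum_j\theta^{js}<\infty$ for every $s>0$.

\emph{Pre-periodic points.} We first note that, for any $\beta$,
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}w_n\PF^nv(x)=h(x)\int v\dl\qquad\text{if }\rho(x)>0\text{ and }\Omega(\beta)\ne\{x\}.
\end{equation}
Indeed, choose $\delta$ with $x\in X_\delta$ and smaller than the distance from $x$ to some other point of $\Omega(\beta)$. Then $E_n(x)=0$ infinitely often, and \eqref{eq:liminf} follows from Proposition~\ref{prop:tail}.

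Now let $\beta$ be pre-periodic and $x\in\Omega(\beta)$. Whenever $T^n\beta=x$, one term of $\PF^nv(x)$ is a positive multiple of $v(\beta)=+\infty$. This happens for infinitely many $n$, and for all large $n$ if the period length is one. If the period length exceeds one, then $x$ is not the fixed point $0$, and \eqref{eq:liminf} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

In both parts $\Omega(\beta)$ is infinite, so the limits inferior are given by \eqref{eq:liminf}. By Proposition~\ref{prop:tail}, it remains to estimate $E_n(x)$ for one small $\delta$. The point $x$ is fixed, and constants may now depend on it.

\begin{proof}[Proof of (a)]
Let $\gamma=[0;1,1,\dots]$ be the fixed point of $f_1$, and let $\chi=\ln|T'(\gamma)|>0$. Let $s_n$ be the number of ones with which the expansion of $T^n\beta$ begins. Then $T^n\beta\in f_1^{s_n}([1/3,1/2])$, so Lemma~\ref{lem:dual}(a) gives $|T^n\beta-\gamma|\asymp e^{-\chi s_n}$.

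Put $N_l=\sum_{i<l}(L_i+2)-1$. For $l\ge2$ and $N_l\le n<N_{l+1}$ we have $s_n=L_l+1-(n-N_l)$. Hence $T^n\beta\to\gamma$ along a set of times of density one, and so $\ln D_n=\chi n+o(n)$. Also,
\[
\limsup_{n\to\infty}\frac{s_n}n=\lim_{l\to\infty}\frac{s_{N_l}}{N_l}=\sigma,\qquad\text{where}\quad\sigma=\begin{cases}0&\text{if }L_l=2l,\\1&\text{if }L_l=2^l.\end{cases}
\]
The points of $\Omega(\beta)$ are $x_0=\gamma$ and $x_m=[0;1^{m-1},2,1,1,\dots]$ for $m\ge1$. They satisfy $T^mx_m=\gamma$ and $x_m=\lim_lT^{N_l-m}\beta$. Since $T^m$ is a diffeomorphism near $x_m$, for small $\delta$ we have $|x_m-T^n\beta|\asymp e^{-\chi s_{n+m}}$ whenever $|x_m-T^n\beta|<\delta$. Consequently
\[
\limsup_{n\to\infty}\frac1n\ln E_n(x_m)=\chi\,(\alpha\sigma+\alpha-1).
\]
This is negative if $\sigma=0$ or $\alpha<1/2$, and positive if $\sigma=1$ and $\alpha>1/2$.
\end{proof}

\begin{proof}[Proof of (b)]
Each point of the orbit of $\beta$ has the form $[0;i,a_{j+1},a_{j+2},\dots]$ with $1\le i\le a_j$, and lies within $1/a_{j+1}$ of $1/i$. So, for small $\delta$ and large $n$, we have $|T^n\beta-1/k|<\delta$ exactly when $n=n_{k,j}$ for some $j$. At such a time $T^n\beta=1/(k+\xi)$, where $\xi=[0;a_{j+1},a_{j+2},\dots]$, and thus $|T^n\beta-1/k|\asymp1/a_{j+1}$. Near $\beta$, the map $T^{n+k}$ is the $j$-th iterate of the Gauss map, so $D_{n+k}=(q_j+q_{j-1}\xi)^2$. As $1\le|T'|\le4$, it follows that $D_n\asymp q_j^2$. Therefore
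\[
E_{n_{k,j}}(1/k)\asymp\frac{a_{j+1}^{\alpha}\,\ln(n_{k,j})}{q_j^{2(1-\alpha)}},
\]
while $E_n(1/k)=0$ for all other large $n$.
\end{proof}

\end{document}
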